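\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts, amsthm, hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{rem}[thm]{Remark}

\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\TT{\mathbb{T}}
\def\Qpb{\overline{\QQ}_p}
\def\Zpb{\overline{\ZZ}_p}
\def\chibar{\bar\chi}
\def\rhob{\bar\rho}
\def\frob{\mathrm{Frob}}
\def\GL{\mathrm{GL}}
\def\Gal{\mathrm{Gal}}
\def\Hom{\mathrm{Hom}}
\def\Sel{\mathrm{Sel}}
\def\tr{\operatorname{tr}}
\def\ps{\mathrm{pd}}
\def\eis{\lambda_{\mathrm{Eis}}}
\def\fn{\mathfrak{n}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\cE{\mathcal{E}}
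\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}

\begin{document}
\baselineskip 16pt

\title[A short proof of a big $R=\TT$ theorem]{A short proof of the density of modular points in pseudo-deformation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{11F80 (primary); 11F33, 11R23 (secondary)}
\keywords{pseudo-representations; Hecke algebras; Eisenstein congruences; theta operator}

\begin{abstract}
Let $\rhob_0$ be an odd representation of $G_{\QQ,Np}$ which is a sum of two characters with values in a finite field of odd characteristic $p$. Under a local condition at $p$ and the assumption that a certain Galois cohomology group is one-dimensional, Deo identified the maximal reduced quotient of the pseudo-deformation ring of $\rhob_0$ with a big $p$-adic Hecke algebra. We give a short proof of this theorem, which also shows that the pseudo-deformation ring is itself reduced. The proof does not invoke any modularity lifting theorem, the vanishing of adjoint Selmer groups or the infinite fern. We treat the ordinary locus by the numerical criterion at an Eisenstein series, and pass to the whole ring using the operator $q\,d/dq$ and Nakayama's lemma.
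\end{abstract}

\maketitle

\section{Introduction}

The two-dimensional $p$-adic Galois representations with a given odd reduction and a given set of ramified primes are parametrized by a deformation ring. The ones attached to modular forms of fixed level and varying weight are interpolated by a Hecke algebra. A \emph{big $R=\TT$ theorem} asserts that these two rings agree, so that modular points are Zariski dense in the deformation space. This article concerns the case in which the reduction is reducible.

\subsection{History}
For irreducible unobstructed residual representations, such a theorem is due to Gouv\^ea and Mazur (\cite{GM}), who used the infinite fern to bound the dimension of the Hecke algebra from below. B\"ockle (\cite{Bo}) treated obstructed cases by first finding a smooth modular point on each component of the deformation space.

Deo (\cite{D}) carried out B\"ockle's strategy for reducible residual representations, under a cyclicity hypothesis recalled below. He replaces the pseudo-deformation ring by the deformation ring of a non-split extension (\cite{D2}). He finds modular points on its components using the theorems of Skinner--Wiles (\cite{SW1}, \cite{SW2}) and Pan (\cite{P}), proves that they are smooth using \cite{SW1} and results of Kisin (\cite{Ki}) and Weston (\cite{We}), and concludes with the infinite fern. Zhang (\cite{Z}) has since proved the density of modular points without the cyclicity hypothesis, under a different local condition at $p$. That proof has the same outline: it rests on Pan's results, the vanishing theorem of Newton--Thorne (\cite{NT}) and the infinite fern. It leaves open whether the pseudo-deformation ring is reduced.

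\subsection{Aim and Setup}\label{aimsec}
Our aim is to prove Deo's theorem without these tools.

Let $p$ be an odd prime, $N$ a positive integer prime to $p$, and $G=G_{\QQ,Np}$ the largest quotient of $\Gal(\overline{\QQ}/\QQ)$ unramified outside $Np\infty$. Fix a finite field $\FF$ of characteristic $p$ and put $W=W(\FF)$. We write $\chi_p$ for the $p$-adic cyclotomic character and $\omega_p$ for its reduction. Let $\chibar_1,\chibar_2 : G \to \FF^\times$ be continuous characters such that $\rhob_0=\chibar_1\oplus\chibar_2$ is odd. Put $\chibar=\chibar_1\chibar_2^{-1}$, and let $N_0$ be the prime-to-$p$ Artin conductor of $\rhob_0$.

Denote by $R^{\ps}_{\rhob_0}$ the universal deformation ring of the pseudo-representation $(\tr\rhob_0,\det\rhob_0)$ of $G$ (see \cite{C}). Denote by $\TT(N)_{\rhob_0}$ the local factor at $\rhob_0$ of the $p$-adic Hecke algebra of level $\Gamma_1(N)$ and all weights. There is a natural surjection $\Phi : R^{\ps}_{\rhob_0} \to \TT(N)_{\rhob_0}$, recalled in \S\ref{heckesec}. We impose the following condition on the level, where $I_\ell$ is the inertia group at $\ell$:
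\begin{equation}\tag{$*$}\label{star}
N_0 \mid N, \quad\text{and}\quad v_\ell(N) \geq v_\ell(N_0)+\dim \rhob_0^{\,I_\ell} \ \text{ for all primes } \ell \mid N \text{ with } p \mid \ell-1.
\end{equation}
This is a restatement of the condition in \cite[Corollary 2.13]{D}. If $p \nmid \phi(N)$, it says only that $N_0 \mid N$.

\subsection{Main result}

\begin{thmA}\label{thma}
Assume that $\chibar|_{G_{\QQ_p}} \neq 1, \omega_p^{-1}|_{G_{\QQ_p}}$, that $\dim_{\FF} H^1(G_{\QQ,Np},\chibar)=1$, and that $N$ satisfies \eqref{star}. Then
$$\Phi : R^{\ps}_{\rhob_0} \longrightarrow \TT(N)_{\rhob_0}$$
is an isomorphism, and both rings are reduced local complete intersections of Krull dimension $4$.
\end{thmA}

This contains both parts of the first theorem in the introduction of \cite{D}, as well as the version \cite[Theorem 4.4]{D} in which $p$ may divide $\phi(N)$. It is slightly stronger. In \cite{D}, the kernel of $\Phi$ is shown to be nilpotent in general, and to be zero when $p \nmid \phi(N)$ and $\dim_{\FF} H^1(G,\chibar^{-1}) \leq 3$. Neither restriction is needed here. We do not revisit the applications given in \cite{D}.

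\subsection{Sketch of the proof}\label{sketchsec}
Write $R=R^{\ps}_{\rhob_0}$, and let $J \subset R$ be the ideal of elements vanishing at all \emph{non-ordinary} modular points. It suffices to prove that $J=0$. There are three steps.
\begin{enumerate}
\item The locus of representations which are ordinary up to twist is defined by one element $\alpha$ of the maximal ideal of $R$. This element vanishes at no non-ordinary modular point.
\item The cyclotomic twists $\rho_f \otimes \chi_p^j$, with $f$ ordinary and $j \geq 1$, separate the elements of $R/(\alpha)$. This follows from the Wiles--Lenstra numerical criterion at an Eisenstein series.
\item Each of these twists kills $J$. Indeed, $\rho_f\otimes\chi_p^j$ corresponds to the $q$-series $\theta^j f$, where $\theta=q\,d/dq$. As $U_p$ is topologically nilpotent on $\theta^jf$, this series is a $p$-adic limit of linear combinations of non-ordinary eigenforms.
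\end{enumerate}
Steps (2) and (3) give $J \subset (\alpha)$. Step (1) then gives $J=\alpha J$, so $J=0$ by Nakayama's lemma. In particular, we never need to consider the components of $\mathrm{Spec}(R)$, their dimensions or their smooth points.

The first two steps adapt known ideas. Cutting out the ordinary locus of a given weight by three equations is a key step in \cite{Bo} and \cite{D}, and our $\alpha$ is the analogue in $R$ of the element of \cite[Definition 3.2]{D}. The use of the numerical criterion at an Eisenstein series, together with the Iwasawa main conjecture for $\QQ$, is due to Skinner and Wiles (\cite{SW1}). Wake and Wang-Erickson (\cite{WWE}) transported it to pseudo-deformation rings. The hypotheses of those papers do not cover our setting, so we prove both of the required estimates. The congruences come from constant terms of Eisenstein series, as in Ribet's work (\cite{R}).

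What is new, to our knowledge, is the passage from the ordinary locus to all of $R$ by step (3) and Nakayama's lemma. The properties of $\theta$ that it uses are due to Ramanujan and Serre (\cite{Se}), and Jochnowitz (\cite{J}) used $\theta$ to study Hecke algebras modulo $p$. Emerton and Pa\v{s}k\=unas (\cite{EP}) proved related density results, for supercuspidal points, by representation theory.

Besides textbook facts on Galois cohomology and modular forms, we use only the results stated in \S\ref{backsec}. The deepest are the local properties of the representations $\rho_f$ and the theorem of Mazur--Wiles on class groups of abelian fields.

\subsection{Remarks on the general case}
The hypothesis on $H^1(G,\chibar)$ is used twice: to control the level in Lemma~\ref{levellem}, and to obtain a cyclic module in Corollary~\ref{alphacor}. Without it, $R$ need not be a complete intersection (see \cite{D2}). So our argument does not recover the theorem of \cite{Z} in that case.

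\subsection{Structure of the paper}
In \S\ref{prelimsec}, we fix notation, state the results we quote and prove a lemma on levels. Steps (1) and (2) occupy \S\ref{defosec}. In \S\ref{mainsec}, we carry out step (3) and prove Theorem~\ref{thma}.

\section{Preliminaries}\label{prelimsec}

\subsection{Notations and setup}\label{notsec}
Fix an isomorphism $\mathbb{C} \simeq \Qpb$ and an embedding $W \subset \Zpb$, and put $K=W[1/p]$. We identify Dirichlet characters with Galois characters using arithmetic Frobenius elements, and write $G_\ell$ for $G_{\QQ_\ell}$. Representations and cohomology are continuous.

\begin{setup}\label{basic}
The hypotheses of Theorem~\ref{thma} are in force from now on. Fix $g_0 \in G_p$ with $\chibar(g_0) \neq 1$. Put $u=1+p$, and fix $\sigma \in I_p$ with $\chi_p(\sigma)=u$. Write
$$\chibar_1=\bar\psi_1\omega_p^{j_0+k_0-1}, \qquad \chibar_2=\bar\psi_2\omega_p^{j_0},$$
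with $\bar\psi_1,\bar\psi_2$ unramified at $p$. Let $\psi_i$ be the Teichm\"uller lift of $\bar\psi_i$, and put $\psi=\psi_1\psi_2^{-1}$. A pair of integers $(j,k)$ is \emph{admissible} if $j \geq 1$, $k \geq 3$ and $(j,k) \equiv (j_0,k_0) \pmod{p-1}$. Since $\chibar$ is odd, we then have $\psi(-1)=(-1)^k$.
\end{setup}

Put $R=R^{\ps}_{\rhob_0}$, with maximal ideal $m_R$, and let $\tau : G \to R$ be the universal trace. As $p$ is odd, a pseudo-representation is determined by its trace. By universality and the Chebotarev density theorem, the elements $\tau(\frob_\ell)$, $\ell \nmid Np$, therefore generate $R$ topologically over $W$.

\subsection{Modular points}\label{pointsec}
It is convenient to work at a level higher than $N$. Put $M=N^2$, so that $M=1$ or $M \geq 4$, and let $\cM_k$ be the space of modular forms of weight $k$ on $\Gamma_1(M^2)$. Call a form \emph{integral} if its $q$-expansion has coefficients in $\Zpb$. For $k \geq 2$, the integral forms are a lattice in $\cM_k$, stable under $T_\ell$ and $\langle\ell\rangle$ for all primes $\ell \nmid N$, including $\ell=p$ (see \cite[\S\S12.3--12.4]{DI}). These operators are simultaneously diagonalizable. The $W$-algebra $H_k$ which they generate is finite and free over $W$, so it is the product of its localizations $H_{k,\fn}$ at maximal ideals.

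An \emph{eigenform} is a common eigenvector $f$ of these operators. We write $t_\ell(f)$ for its $T_\ell$-eigenvalue and $\rho_f : G \to \GL_2(\Qpb)$ for its semi-simple Galois representation. We call $f$ \emph{ordinary} if $t_p(f)$ is a unit.

Let $j \geq 0$. If $\rho_f\otimes\chi_p^j$ \emph{lifts} $\rhob_0$, meaning that its trace reduces to $\tr\rhob_0$, we obtain a homomorphism
$$\lambda_{f,j} : R \to \Zpb, \qquad \tau(\frob_\ell) \mapsto \ell^j t_\ell(f).$$
Suppose that this holds for all eigenforms $f$ belonging to a maximal ideal $\fn$ of $H_k$. The ring $H_{k,\fn}$ is a closed subring of $\prod_f \Zpb$, where $f$ runs through an eigenbasis of the $\fn$-part of $\cM_k$. It contains the images of the generators $\tau(\frob_\ell)$. So the maps $\lambda_{f,j}$ combine to a homomorphism
$$\Phi_{\fn,j} : R \to H_{k,\fn}, \qquad \tau(\frob_\ell) \mapsto \ell^jT_\ell.$$

\subsection{Background results}\label{backsec}
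We first recall that $\tau$ is the trace of a representation with values in a generalized matrix algebra.

\begin{prop}[{\cite[Proposition 2.4.2]{Bel}; see also \cite[\S1.4]{BC}}]\label{gmaprop}
There exist finitely generated $R$-modules $B$ and $C$, a bilinear product $B \times C \to m_R$ (written $bc=cb$) for which $\left(\begin{smallmatrix} R & B\\ C & R\end{smallmatrix}\right)$ is an algebra under matrix multiplication, and a continuous homomorphism
$$G \to \begin{pmatrix} R & B\\ C & R\end{pmatrix}^{\times}, \qquad g \mapsto \begin{pmatrix} a(g) & b(g)\\ c(g) & d(g)\end{pmatrix},$$
with the following properties. We have $a+d=\tau$, and $a,d$ reduce to $\chibar_1,\chibar_2$ respectively. The sets $b(G)$ and $c(G)$ generate $B$ and $C$. Finally, $b(g_0)=0$ and $c(g_0)=0$.
\end{prop}

Next come the local properties of $\rho_f$.

\begin{thm}\label{localthm}
Let $f \in \cM_k$ be an eigenform, with $k \geq 2$.
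\begin{enumerate}
\item If $f$ is ordinary, then $\rho_f|_{G_p} \simeq \left(\begin{smallmatrix} \mu_1\chi_p^{k-1} & *\\ 0 & \mu_2\end{smallmatrix}\right)$, where $\mu_1,\mu_2$ are unramified and $\mu_2(\frob_p)$ has the same reduction as $t_p(f)$.
\item If $f$ is not ordinary, then $f$ is cuspidal and $\rho_f|_{G_p}$ is irreducible.
\item If $f$ is cuspidal, then the level of the associated newform is the prime-to-$p$ Artin conductor of $\rho_f$.
\end{enumerate}
\end{thm}
\begin{proof}
Eisenstein eigenforms are ordinary and visibly satisfy (1). For cusp forms, (1) is \cite[Theorem 2]{Wi} and (3) is proved in \cite{Ca}. Moreover, $\rho_f|_{G_p}$ is crystalline with Hodge--Tate weights $0,k-1$, and $t_p(f)$ is the trace of its crystalline Frobenius (\cite{Sc}, \cite{Sa}). If it is reducible, then its constituents are unramified twists of $1$ and $\chi_p^{k-1}$. The Frobenius eigenvalues then have valuations $0$ and $k-1$, so $t_p(f)$ is a unit. This gives (2).
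\end{proof}

Let $F$ be an abelian number field of degree prime to $p$ which contains $\mu_p$, and put $F_\infty=F(\mu_{p^\infty})$. Let $\gamma$ be the generator of $\Gal(F_\infty/F)$ with $\chi_p(\gamma)=u$. Let $X$ be the Galois group of the maximal unramified abelian pro-$p$ extension of $F_\infty$, and let $\hat\omega_p$ be the Teichm\"uller lift of $\omega_p$.

\begin{thm}[Mazur--Wiles]\label{mwthm}
Let $\xi : \Gal(F/\QQ) \to W^\times$ be an odd character other than $\hat\omega_p$, and let $X_\xi$ be the $\xi$-part of $X \otimes_{\ZZ_p} W$. Then the Kubota--Leopoldt $L$-value $L_p(s,\hat\omega_p\xi^{-1})$ lies in $W$ for all $s \in \ZZ_p$, and when it is non-zero,
$$\# X_\xi/(\gamma-u^s)X_\xi=\# W/(L_p(s,\hat\omega_p\xi^{-1})).$$
\end{thm}
\begin{proof}
By the main theorems of \cite{MW} and \cite{FW}, the characteristic ideal of the torsion $W[[\gamma-1]]$-module $X_\xi$ has a generator whose value at $\gamma=u^s$ is $L_p(s,\hat\omega_p\xi^{-1})$. This module has no non-zero finite submodule (\cite[Proposition 13.28]{Wa}). It is therefore presented by a square matrix whose determinant is that generator. Now specialize at $\gamma=u^s$.
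\end{proof}

\begin{thm}[{Wiles, Lenstra; \cite[Theorem 5.3]{DDT}}]\label{numthm}
Let $A \to \TT \xrightarrow{\lambda} W$ be surjections of complete Noetherian local $W$-algebras, where $\TT$ is reduced and is finite and free over $W$. Put $\fp=\ker(A \to W)$ and $\eta=\lambda(\mathrm{Ann}_{\TT}(\ker\lambda))$. If $\#\fp/\fp^2 \leq \#W/\eta$, then $A \to \TT$ is an isomorphism of complete intersections.
\end{thm}

Finally, let $E_w$ be the Eisenstein series of level one and even weight $w \geq 2$, with constant term $1$. We will use the fact that $E_2$ is a $p$-adic modular form of weight $2$.

\begin{lem}[{\cite[\S1.1 and \S2.1]{Se}}]\label{serrelem}
For each $m \geq 1$, there are a positive multiple $w$ of $(p-1)p^m$ and a modular form $E'$ of level one and weight $w+2$ such that $E' \equiv E_2$ and $E_w \equiv 1$ modulo $p^m$.
\end{lem}

\subsection{Levels of lifts}
The next lemma will bring us back to level $N$. It is a special case of the analysis of conductors by Carayol (\cite{Ca2}) and Livn\'e (\cite{Li}), and corresponds to \cite[Corollary 2.13]{D}. We give a direct proof.

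\begin{lem}\label{levellem}
Let $f \in \cM_k$, $k \geq 2$, be a cuspidal eigenform such that $\rho_f$ lifts $\rhob_0$. Then the level of the associated newform divides $N$.
\end{lem}
\begin{proof}
Fix a prime $\ell \mid N$. Let $V$ be the space of $\rho_f$, and put $m=\dim\rhob_0^{\,I_\ell}$. The kernel $I'$ of $I_\ell \to \ZZ_p(1)$ contains wild inertia, and both $I'$ and the image of $\rhob_0$ have order prime to $p$. Hence $\dim V^{I'}=m$, and $\rho_f$ and $\rhob_0$ have the same Swan conductor at $\ell$. By Theorem~\ref{localthm}(3), the exponent of $\ell$ in the level is
$$e=v_\ell(N_0)+m-\dim V^{I_\ell}.$$
If $m=0$ or $p \mid \ell-1$, then $e \leq v_\ell(N)$ by \eqref{star}. In the remaining cases it suffices to show that $V^{I_\ell} \neq 0$, since then $e \leq v_\ell(N_0)$ if $m=1$, and $e \leq 1$ if $m=2$.

So suppose that $m \geq 1$, $p \nmid \ell-1$ and $V^{I_\ell}=0$. The eigenvalues of a generator of $I_\ell/I'$ on $V^{I'}$ are permuted by $x \mapsto x^\ell$. They are thus roots of unity of $p$-power order. None equals $1$, so none is fixed by $x \mapsto x^\ell$. Hence $m=2$, the eigenvalues are $\zeta \neq \zeta^\ell$ with $\zeta^{\ell^2}=\zeta$, and a Frobenius element exchanges the two eigenlines. It follows that $p \mid \ell+1$ and $\tr\rhob_0(\frob_\ell)=0$, so that $\chibar|_{G_\ell}=\omega_p|_{G_\ell}$. By local duality, $H^2(G_\ell,\chibar) \neq 0$. By Poitou--Tate duality (\cite[Corollary I.4.16]{Mi}), this group is a quotient of $H^2(G,\chibar)$. But the global Euler characteristic formula gives $\dim H^2(G,\chibar)=\dim H^1(G,\chibar)-1=0$, a contradiction.
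\end{proof}

\section{Properties of the ordinary quotients of $R^{\ps}_{\rhob_0}$}\label{defosec}

In \S\ref{gmasec}, we define $\alpha$ and a quotient $R_{j,k}$ of $R/(\alpha)$. We estimate the two sides of the numerical criterion in \S\ref{cotsec} and \S\ref{eissec}, and identify $R_{j,k}$ with a Hecke algebra in \S\ref{ordsec}.

Throughout this section, $(j,k)$ is a fixed admissible pair. Put
$$\chi_1=\psi_1\chi_p^{j+k-1}, \qquad \chi_2=\psi_2\chi_p^j, \qquad \chi=\chi_1\chi_2^{-1}=\psi\chi_p^{k-1},$$
and let $\eis : R \to W$ be the homomorphism with $\eis\circ\tau=\chi_1+\chi_2$. Regarding $\psi^{\pm1}$ as primitive Dirichlet characters, define the non-zero number
$$\cL=L(1-k,\psi)\prod_{\ell \mid N}\bigl(1-\psi^{-1}(\ell)\ell^{-k}\bigr).$$

\subsection{The equation of the ordinary locus}\label{gmasec}
Let $\lambda : R \to \Zpb$ be a local homomorphism of $W$-algebras such that $\lambda\circ\tau=\tr\rho$ for a representation $\rho : G \to \GL_2(\Qpb)$. Then $\rho(g_0)$ has the distinct eigenvalues $\lambda(a(g_0))$ and $\lambda(d(g_0))$. Write $\rho=\left(\begin{smallmatrix} a' & b'\\ c' & d'\end{smallmatrix}\right)$ in a corresponding eigenbasis. For all $g,h \in G$, we have
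\begin{equation}\label{entries}
\lambda(a(g))=a'(g), \qquad \lambda(d(g))=d'(g), \qquad \lambda(b(g)c(h))=b'(g)c'(h).
\end{equation}
Indeed, the first two identities follow by comparing the traces of $g$ and of $g_0g$, and the third follows from $b(g)c(h)=a(gh)-a(g)a(h)$. In particular, $\eis\circ a=\chi_1$, $\eis\circ d=\chi_2$ and $\eis(BC)=0$.

Let $C_p \subset C$ be the submodule generated by $c(G_p)$. The following construction is standard (compare \cite[Theorem 1.5.5]{BC}).

\begin{lem}\label{cocyclelem}
Let $V$ be $\FF$ or $K/W$, viewed as an $R$-module through $\eis$. Then $\varphi \mapsto \chi_1^{-1}\cdot(\varphi\circ c)$ defines injections
$$\Hom_R(C,V) \hookrightarrow H^1(G,V(\chi^{-1})), \qquad \Hom_R(C_p,V) \hookrightarrow H^1(G_p,V(\chi^{-1})),$$
and $\varphi \mapsto \chi_2^{-1}\cdot(\varphi\circ b)$ defines an injection $\Hom_R(B,V) \hookrightarrow H^1(G,V(\chi))$.
\end{lem}
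\begin{proof}
Since $c(gh)=c(g)a(h)+d(g)c(h)$, the function $z=\chi_1^{-1}\cdot(\varphi\circ c)$ is a cocycle. It is continuous because $\varphi$ has finite image. Suppose that $z(g)=(\chi^{-1}(g)-1)v$ for some $v \in V$. As $z(g_0)=0$ and $\chi^{-1}(g_0)-1$ is a unit, we get $v=0$. So $z=0$ and $\varphi=0$. The same argument applies to $B$.
\end{proof}

\begin{cor}\label{alphacor}
The module $B$ is generated by one element $b_0$, and the ideal $BC_p$ is generated by one element $\alpha \in m_R$. For $\lambda$ and $\rho$ as above:
\begin{enumerate}
\item If $\rho|_{G_p}$ is irreducible, then $\lambda(\alpha) \neq 0$.
\item If $\rho|_{G_p} \simeq \left(\begin{smallmatrix} \eta_1 & *\\ 0 & \eta_2\end{smallmatrix}\right)$ with $\eta_i$ lifting $\chibar_i|_{G_p}$, then $\lambda(\alpha)=0$, $\lambda(a(\sigma))=\eta_1(\sigma)$ and $\lambda(d(\sigma))=\eta_2(\sigma)$.
\end{enumerate}
\end{cor}
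\begin{proof}
We have $\dim H^1(G,\chibar)=1$ by hypothesis. We also have $\dim H^1(G_p,\chibar^{-1})=1$ by the local Euler characteristic formula, because $\chibar|_{G_p} \neq 1,\omega_p^{-1}$. So $B$ and $C_p$ are cyclic, by Lemma~\ref{cocyclelem} with $V=\FF$ and Nakayama's lemma.

In case (1), neither $b'$ nor $c'$ vanishes identically on $G_p$. In case (2), the line on which $G_p$ acts by $\eta_1$ is the first eigenline of $\rho(g_0)$, so $c'=0$, $a'=\eta_1$ and $d'=\eta_2$ on $G_p$. Both claims now follow from \eqref{entries}.
\end{proof}

\begin{defi}
Fix a generator $\alpha$ of $BC_p$, the same for all $(j,k)$, and put
$$R_{j,k}=R/\bigl(\alpha,\ a(\sigma)-u^{j+k-1},\ d(\sigma)-u^j\bigr).$$
The map $\eis$ factors through $R_{j,k}$. Let $\fp$ be its kernel in $R_{j,k}$.
\end{defi}

\subsection{The cotangent space at the Eisenstein point}\label{cotsec}
Put $A=(K/W)(\chi^{-1})$, and let $\Sel$ be the kernel of $H^1(G,A) \to H^1(I_p,A)$.

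\begin{lem}\label{selmerlem}
We have $\cL \in W$ and $\#\Sel \leq \#W/(\cL)$.
\end{lem}
\begin{proof}
Let $\Sel_0$ be the group of everywhere unramified classes, so that the sequence
$$0 \to \Sel_0 \to \Sel \to \prod_{\ell \mid N} H^1(I_\ell,A)^{G_\ell}$$
is exact. If $\psi$ is ramified at $\ell$, then $H^1(I_\ell,A)=0$, since $\psi$ has order prime to $p$. Otherwise $H^1(I_\ell,A)=\Hom(\ZZ_p(1),A)$, on which $\frob_\ell$ acts by $\psi^{-1}(\ell)\ell^{-k}$. In both cases the factor at $\ell$ has order $\#W/(1-\psi^{-1}(\ell)\ell^{-k})$.

Let $F$ be the field cut out by $\psi$ and $\omega_p$, and put $\xi=\psi^{-1}\hat\omega_p^{1-k}$. This is the Teichm\"uller lift of $\chibar^{-1}$, so it is odd and different from $\hat\omega_p$. Complex conjugation is central in $\Gal(F_\infty/\QQ)$ and acts on $A$ by $-1$, so $H^1(\Gal(F_\infty/\QQ),A)=0$. Hence restriction embeds $\Sel_0$ in
$$\Hom_{\Gal(F_\infty/\QQ)}(X,A)=\Hom_W\bigl(X_\xi/(\gamma-u^{1-k})X_\xi,\ K/W\bigr).$$
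Now $L_p(1-k,\psi\hat\omega_p^k)=(1-\psi(p)p^{k-1})L(1-k,\psi)$, and the first factor is a unit. By Theorem~\ref{mwthm}, $L(1-k,\psi)$ lies in $W$ and $\#\Sel_0 \leq \#W/(L(1-k,\psi))$.
\end{proof}

\begin{prop}\label{cotprop}
We have $\#\fp/\fp^2 \leq \#W/(\phi(N)^2\cL)$.
\end{prop}
\begin{proof}
Let $I \subset \fp$ be the image of the ideal $BC$ in $R_{j,k}$. Multiplication by $b_0$ is a surjection $C/C_p \to I$. So $(I+\fp^2)/\fp^2$ is a quotient of $(C/C_p)\otimes_{R,\eis}W$. The dual of the latter module is $\Hom_R(C/C_p,K/W)$, which embeds in $\Sel$ by Lemma~\ref{cocyclelem}. By Lemma~\ref{selmerlem}, $(I+\fp^2)/\fp^2$ has order at most $\#W/(\cL)$.

Let $\Delta$ be the maximal $p$-quotient of $(\ZZ/N\ZZ)^\times$. The maximal abelian pro-$p$ quotient of $G$ is $(1+p\ZZ_p)\times\Delta$, and $\sigma$ generates the first factor topologically. In $R_{j,k}/I$, the functions $a\chi_1^{-1}$ and $d\chi_2^{-1}$ become residually trivial characters which kill $\sigma$. So they factor through $\Delta$, and define a homomorphism $W[\Delta\times\Delta] \to R_{j,k}/I$. It is surjective because $R$ is generated by traces, and it maps the augmentation ideal onto $\fp/I$. Thus $\fp/(I+\fp^2)$ is a quotient of $W\otimes(\Delta\times\Delta)$, which has order $\#W/(\phi(N)^2)$.
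\end{proof}

\subsection{Eisenstein congruences}\label{eissec}
We now find the same number $\phi(N)^2\cL$ on the modular side. Using imprimitive characters lets us treat all primes dividing $N$ at once.

\begin{prop}\label{eisprop}
There is an eigenform $\cE \in \cM_k$ with character $\psi_1\psi_2$ and with $t_\ell(\cE)=\psi_1(\ell)\ell^{k-1}+\psi_2(\ell)$ for all $\ell \nmid N$. If $T \in H_k$ satisfies
$$T\cdot(T_\ell-t_\ell(\cE))=0 \quad\text{for all } \ell \nmid Np,$$
then the eigenvalue of $T$ on $\cE$ is divisible by $\phi(N)^2\cL$.
\end{prop}
\begin{proof}
\emph{Step 1: the Eisenstein series.} Let $\epsilon_1,\epsilon_2$ be Dirichlet characters modulo $M$, not necessarily primitive, with $\epsilon_1\epsilon_2(-1)=(-1)^k$. Put
$$\cE_{\epsilon_1,\epsilon_2}(z)=\sum_{\gcd(m,n)=1}\frac{\epsilon_2(m)\,\epsilon_1^{-1}(n)}{(mMz+n)^k}, \qquad s(n)=\sum_{r \bmod M}\epsilon_1^{-1}(r)e^{2\pi i rn/M},$$
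all characters being extended by zero. Then $\cE_{\epsilon_1,\epsilon_2}$ lies in $\cM_k$ and has character $\epsilon_1\epsilon_2$. Multiplying by the value $L_M(k,\epsilon_1^{-1}\epsilon_2)$ of the Dirichlet series modulo $M$ removes the condition $\gcd(m,n)=1$. The Lipschitz summation formula then gives (see \cite[\S7.1]{Miy})
\begin{equation}\label{qexp}
L_M(k,\epsilon_1^{-1}\epsilon_2)\,\cE_{\epsilon_1,\epsilon_2}=\text{constant}+\frac{2(-2\pi i)^k}{(k-1)!\,M^k}\sum_{m,n \geq 1}\epsilon_2(m)\,s(n)\,n^{k-1}q^{mn}.
\end{equation}
For $\ell \nmid N$ we have $s(\ell n)=\epsilon_1(\ell)s(n)$. So \eqref{qexp} shows that $\cE_{\epsilon_1,\epsilon_2}$ is an eigenform, with $T_\ell$-eigenvalue $\epsilon_1(\ell)\ell^{k-1}+\epsilon_2(\ell)$. We take $\cE=\cE_{\psi_1,\psi_2}$.

\emph{Step 2: some Fourier coefficient of $\cL\cdot\cE$ is a $p$-adic unit.} Let $N_\psi$ be the conductor of $\psi$, and let $\mathfrak{g}$ be the Gauss sum of $\psi^{-1}$. Both are $p$-adic units. The functional equation gives
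$$L_M(k,\psi^{-1})=\frac{(-2\pi i)^k\,\mathfrak{g}}{2\,(k-1)!\,N_\psi^k}\,\cL.$$
So we must show that the double sum in \eqref{qexp} has a unit coefficient. Since $\sum_{n \bmod M}s(n)e^{-2\pi in/M}=M$, some $s(n)$ is a unit. As $s$ has period $M$, which is prime to $p$, there is a least $n \geq 1$ for which $s(n)n^{k-1}$ is a unit. For this $n$, exactly one of the terms contributing to $q^n$ is a unit, so the coefficient of $q^n$ is a unit.

\emph{Step 3: an integral form.} Consider the following form on $\Gamma(M)$:
$$P(z)=\sum_{\substack{\gcd(m,n)=1\\ m \equiv n \equiv 1 \bmod M}}(mz+n)^{-k}.$$
Its translates under $\mathrm{SL}_2(\ZZ)$ are sums of the same kind over other congruence classes, in which only the pairs $(0,\pm1)$ can contribute to the constant term. So the constant terms of $P$ at all cusps are integers.

We claim that some integral form $Q$ of weight $k$ on $\Gamma(M)$ has the same constant terms. If $M=1$, then $k \geq 4$ is even, and we take twice a monomial in $E_4$ and $E_6$. If $M \geq 4$, we use the smooth proper modular curve $X(M)$ over $W[\mu_M]$, with its Hodge bundle $\underline\omega$ and its divisor of cusps $D$ (see \cite[\S\S1.4--1.7]{K}). Here $\underline\omega$ has positive degree and $\underline\omega^2(-D) \simeq \Omega^1$. As $k \geq 3$, Serre duality on the special fibre gives $H^1(X(M),\underline\omega^k(-D))=0$. Hence the constant term map $H^0(X(M),\underline\omega^k) \to H^0(D,\underline\omega^k|_D)$ is surjective, which proves the claim.

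By orthogonality of characters, the integral form $Q(Mz) \in \cM_k$ satisfies
\begin{equation}\label{decomp}
Q(Mz)=\frac{1}{\phi(M)^2}\sum_{\epsilon_1,\epsilon_2}\cE_{\epsilon_1,\epsilon_2}+(\text{a cusp form}).
\end{equation}
Pairs of characters of the wrong parity are omitted, as their series vanish.

\emph{Step 4: conclusion.} The operator $T$ kills every eigenform whose eigenvalue differs from that of $\cE$ at some $\ell \nmid Np$. This applies to $\cE_{\epsilon_1,\epsilon_2}$ when $(\epsilon_1,\epsilon_2) \neq (\psi_1,\psi_2)$. It also applies to cuspidal eigenforms, whose eigenvalues are $O(\ell^{k/2})$. If $T\cE=x\cE$, it follows that $T$ sends \eqref{decomp} to $x\,\phi(M)^{-2}\cE$. This form is integral, so $\phi(M)^2\cL$ divides $x$ by Step 2. Finally, $\phi(M)=N\phi(N)$.
\end{proof}

\subsection{The structure of $R_{j,k}$}\label{ordsec}

\begin{thm}\label{ordthm}
The ring $R_{j,k}$ is a complete intersection, and is finite and free over $W$. The kernel of $R \to R_{j,k}$ is an intersection of ideals $\ker\lambda_{f,j}$ with $f \in \cM_k$.
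\end{thm}
\begin{proof}
Let $\fn$ be the maximal ideal of $H_k$ to which $\cE$ belongs, and let $f$ be any eigenform belonging to $\fn$. The eigenvalues of $f$ and $\cE$ have the same reductions. So $\rho_f\otimes\chi_p^j$ lifts $\rhob_0$, and $t_p(f)$ reduces to $\bar\psi_2(p)$. By Theorem~\ref{localthm}(1),
$$(\rho_f\otimes\chi_p^j)|_{G_p} \simeq \begin{pmatrix} \mu_1\chi_p^{j+k-1} & *\\ 0 & \mu_2\chi_p^j\end{pmatrix}$$
with $\mu_1,\mu_2$ unramified. The second diagonal character lifts $\chibar_2|_{G_p}$, and hence the first lifts $\chibar_1|_{G_p}$. By Corollary~\ref{alphacor}(2), $\lambda_{f,j}$ factors through $R_{j,k}$.

Let $\TT \subset H_{k,\fn}$ be the image of $\Phi_{\fn,j}$. It is reduced, and finite and free over $W$. We have obtained surjections $R_{j,k} \to \TT \to W$, where the second is the eigenvalue on $\cE$ and the composite is $\eis$. The kernel of $\TT \to W$ contains $T_\ell-t_\ell(\cE)$ for all $\ell \nmid Np$. Viewing $H_{k,\fn}$ as a direct factor of $H_k$, we may therefore apply Proposition~\ref{eisprop} to any element of $\TT$ which annihilates this kernel. In the notation of Theorem~\ref{numthm}, we get $\eta \subset (\phi(N)^2\cL)$. Together with Proposition~\ref{cotprop}, this yields
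$$\#\fp/\fp^2 \leq \#W/(\phi(N)^2\cL) \leq \#W/\eta.$$
So $R_{j,k} \to \TT$ is an isomorphism of complete intersections. The kernel of $R \to R_{j,k}$ is then $\ker\Phi_{\fn,j}=\bigcap_f\ker\lambda_{f,j}$.
\end{proof}

\section{Comparison between $R^{\ps}_{\rhob_0}$ and the Hecke algebra}\label{mainsec}

We recall the definition of $\Phi$ in \S\ref{heckesec}, study the non-ordinary points in \S\ref{thetasec}, and prove the main theorem in \S\ref{proofsec}.

\subsection{Hecke algebras}\label{heckesec}
Let $S_\ell$ be the operator acting as $\ell^{i-2}\langle\ell\rangle$ in weight $i$. The ring $\TT(N)$ is the inverse limit over $k$ of the $W$-algebras generated by $T_\ell$ and $S_\ell$, for $\ell \nmid Np$, on the forms of level $\Gamma_1(N)$ and weights at most $k$. These operators are diagonalizable. So the local factor $\TT(N)_{\rhob_0}$ is the closed $W$-subalgebra which they generate in $\prod_f\Zpb$, where $f$ runs through the eigenforms of level $\Gamma_1(N)$ such that $\rho_f$ lifts $\rhob_0$.

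In these terms, $\Phi=(\lambda_{f,0})_f$. It sends the universal trace and determinant of $\frob_\ell$ to $T_\ell$ and $\ell S_\ell$. Since $R$ is compact, $\Phi$ is surjective.

\subsection{Non-ordinary points}\label{thetasec}
Let $\mathcal{S}$ be the set of non-ordinary eigenforms $f \in \cM_k$, of all weights $k \geq 3$, such that $\rho_f$ lifts $\rhob_0$. Put
$$J=\{r \in R \mid \lambda_{f,0}(r)=0 \text{ for all } f \in \mathcal{S}\}.$$

\begin{prop}\label{thetaprop}
Let $j \geq 1$ and $k \geq 3$, and let $f \in \cM_k$ be an eigenform such that $\rho_f\otimes\chi_p^j$ lifts $\rhob_0$. Then $\lambda_{f,j}(J)=0$.
\end{prop}
\begin{proof}
Scale $f$ so that it is integral, let $\epsilon$ be its character, and fix $n \geq 1$.

We first approximate $\theta^jf$ by a classical form, where $\theta=q\,d/dq$. If $h$ is a modular form of weight $\kappa$, then $12\theta h-\kappa E_2h$ is modular of weight $\kappa+2$, with the same level and character. Moreover, $12\theta E_2=E_2^2-E_4$. By induction,
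$$\theta^jf=\sum_{i=0}^{j}f_iE_2^i, \qquad\text{with } f_i \in \cM_{k+2j-2i} \text{ of character } \epsilon.$$
Choose $m \geq n$ so that all $p^{m-n}f_i$ are integral, and take $w$ and $E'$ as in Lemma~\ref{serrelem}. Then
$$\tilde f=\sum_{i=0}^{j}f_i\,(E')^i\,E_w^{j-i}$$
is a form of weight $k'=k+2j+jw$ and character $\epsilon$, and $\tilde f \equiv \theta^jf \pmod{p^n}$.

Recall that $T_\ell=U_\ell+\epsilon(\ell)\ell^{k'-1}V_\ell$ in weight $k'$, where $U_\ell$ and $V_\ell$ are the usual operators on $q$-series, and that $U_\ell\theta=\ell\,\theta U_\ell$ and $\theta V_\ell=\ell\,V_\ell\theta$. Since $k' \equiv k+2j \pmod{(p-1)p^n}$ and $k'>n$, we obtain the following congruences modulo $p^n$:
\begin{equation}\label{cong}
T_\ell\tilde f \equiv \ell^jt_\ell(f)\,\tilde f \quad (\ell \nmid Np), \qquad T_p^n\tilde f \equiv U_p^n\theta^jf=p^{nj}\theta^jU_p^nf \equiv 0.
\end{equation}

Write $\tilde f=\sum_{\fn}\tilde f_{\fn}$ according to the decomposition $H_{k'}=\prod_{\fn}H_{k',\fn}$. Each $\tilde f_{\fn}$ is integral. Modulo $p^n$, it has the $T_\ell$-eigenvalues in \eqref{cong} and is killed by $T_p^n$. Suppose that $\tilde f_{\fn} \not\equiv 0 \pmod{p^n}$, and let $x_\ell \in W$ lift $\tr\rhob_0(\frob_\ell)$. The operators $T_p$ and $T_\ell-x_\ell$, for $\ell \nmid Np$, act nilpotently on $\tilde f_{\fn}$ modulo $p^n$, so they lie in $\fn$. Thus every eigenform belonging to $\fn$ lies in $\mathcal{S}$. Consequently, $\Phi_{\fn,0}$ is defined and kills $J$. Moreover,
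$$\Phi_{\fn,0}(r)\,\tilde f_{\fn} \equiv \lambda_{f,j}(r)\,\tilde f_{\fn} \pmod{p^n} \qquad\text{for all } r \in R,$$
because this holds for the topological generators $r=\tau(\frob_\ell)$.

Now let $r \in J$. We have shown that $\lambda_{f,j}(r)\tilde f_{\fn} \equiv 0 \pmod{p^n}$ for every $\fn$. Hence $\lambda_{f,j}(r)\,\theta^jf \equiv 0 \pmod{p^n}$. As $n$ is arbitrary and $\theta^jf \neq 0$, we conclude that $\lambda_{f,j}(r)=0$.
\end{proof}

\subsection{Proof of the main theorem}\label{proofsec}
Since $\chibar_1(\sigma)=\chibar_2(\sigma)=1$, we can make $R$ an algebra over $\Lambda=W[[Y,Z]]$ by sending $1+Y$ to $a(\sigma)$ and $1+Z$ to $d(\sigma)$.

\begin{lem}\label{freelem}
The ring $R/(\alpha)$ is finite and free over $\Lambda$. It embeds in the product of the rings $R_{j,k}$ over all admissible pairs $(j,k)$.
\end{lem}
\begin{proof}
Put $\fq_{j,k}=(1+Y-u^{j+k-1},\,1+Z-u^j) \subset \Lambda$, so that $R_{j,k}=R/(\alpha,\fq_{j,k})$. A non-zero power series in one variable over $W$ has only finitely many zeros in $pW$. Varying first $k$ and then $j$, we deduce that $\bigcap\fq_{j,k}=0$.

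The ring $R_{j,k}/(p)=R/(\alpha,p,Y,Z)$ does not depend on $(j,k)$. By Theorem~\ref{ordthm}, it has finite dimension $n$ over $\FF$, and every $R_{j,k}$ is free of rank $n$ over $W$. By the topological Nakayama lemma, there is a surjection $\Lambda^n \to R/(\alpha)$. Modulo $\fq_{j,k}$, it becomes a surjection $W^n \to R_{j,k}$, which must be an isomorphism. So the kernel of the composite $\Lambda^n \to R/(\alpha) \to \prod R_{j,k}$ consists of vectors with entries in $\bigcap\fq_{j,k}=0$. This proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma}]
Let $r \in J$. By Proposition~\ref{thetaprop} and Theorem~\ref{ordthm}, $r$ maps to zero in every $R_{j,k}$. By Lemma~\ref{freelem}, $r=\alpha r'$ for some $r' \in R$. For $f \in \mathcal{S}$, we have $\lambda_{f,0}(\alpha) \neq 0$ by Theorem~\ref{localthm}(2) and Corollary~\ref{alphacor}(1). Hence $\lambda_{f,0}(r')=0$ for all such $f$, that is, $r' \in J$. Thus $J=\alpha J$, and Nakayama's lemma gives $J=0$.

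By Lemma~\ref{levellem}, $\lambda_{f,0}$ factors through $\Phi$ for every $f \in \mathcal{S}$. So $\ker\Phi \subset J=0$, and $\Phi$ is an isomorphism.

As $J=0$, the ring $R$ embeds in $\prod_{f \in \mathcal{S}}\Zpb$, and every coordinate of $\alpha$ is non-zero. So $R$ is reduced and $\alpha$ is not a zero divisor. Since $R/(\alpha)$ is free over $\Lambda$, the sequence $\alpha$, $a(\sigma)-u^{j+k-1}$, $d(\sigma)-u^j$ is regular in $R$ for any admissible $(j,k)$. The quotient $R_{j,k}$ is a complete intersection of dimension $1$ by Theorem~\ref{ordthm}. Therefore $R$ is a complete intersection of dimension $4$ (see \cite[Theorem 2.3.4]{BH}).
\end{proof}

\begin{rem}
The statement \cite[Theorem 4.5]{D} about deformations of a non-split extension also follows. Since $\alpha \in b_0C$ is not a zero divisor, $B$ is free on $b_0$. So $\left(\begin{smallmatrix} a & b/b_0\\ b_0c & d\end{smallmatrix}\right)$ is a representation $G \to \GL_2(R)$ with trace $\tau$. Its reduction $\rhob_x$ is a non-split extension of $\chibar_2$ by $\chibar_1$, and is unique up to isomorphism. This gives a left inverse to the natural map from $R$ to the universal deformation ring $R_{\rhob_x}$. That map is surjective by \cite[Corollary 1.4.4(2)]{Ki2}, because $\dim H^1(G,\chibar)=1$. Hence $R_{\rhob_x} \simeq R \simeq \TT(N)_{\rhob_0}$.
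\end{rem}

\end{document}
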